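# Rigorous study of the electron solid in the 1D t-J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase-separated regime of the one-dimensional (1D) $t$-$J$ model is treated analytically. We prove a correlation inequality for the Heisenberg ground state and transfer it to the doped chain by replacing every hole with a singlet pair. It follows that the electron solid proposed by Chen and Moukouri sets in at a density-independent coupling with $3.368\,t<J_c\le 3.87\,t$. For every $J>J_c$ an electron droplet contains on average a bounded number of holes, and for even electron number they are shown to be exponentially confined to its two ends. For $3.3\,t\le J<J_c$ the vacuum coexists instead with a self-bound liquid of density below one. When a nearest-neighbor interaction $V$ is added at $J=2t$, the threshold of the solid is obtained exactly: $V_c=-(4\ln 2-2)t$.

## I. INTRODUCTION

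Whether a doped antiferromagnet expels its holes is an old question in the theory of strongly correlated electrons [1]. Its simplest setting is the $t$-$J$ chain, defined on states without double occupancy by

$$H=-t\sum_{i\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.})+J\sum_i\Big({\bf S}_i\cdot{\bf S}_{i+1}-\frac14n_in_{i+1}\Big),\tag{1}$$

with $t,J>0$. Exact solutions exist for $J\to0$ [2] and $J=2t$ [3], but neither point is phase separated. Evidence for phase separation near $J=3t$ came from exact diagonalization [4] and quantum Monte Carlo simulation [5].

In their density matrix renormalization group (DMRG) study, Chen and Moukouri [6] argued that a second transition follows the onset of phase separation. Beyond a density-independent $J_c$, which they estimated as $3.6t$, the electrons should form an *electron solid*: a hole-free Heisenberg chain separated from the vacuum by a thin interface. A variational calculation [7] later placed this transition at $3.4t$ and found a liquid coexisting with the vacuum for $3.2t<J<3.4t$.

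More recent DMRG studies [8,9] observe the solid, but near-degeneracies prevent them from extrapolating its boundary to the thermodynamic limit. Ref. [8] leaves open the possibility that $J_c$ is larger at low density. On the analytical side, comparison with a gas of bound pairs gives $J_c\ge2t/\sqrt{2\ln2-1}\approx3.218t$ [1,10]. We know of no published upper bound. The main difficulty is that the solid is itself a gapless, strongly fluctuating state.

In this paper we prove the existence of the solid, of its thin interface and of the intermediate liquid, and we enclose $J_c$ between explicit bounds. No simulation is involved. All decimal numbers in the proofs come from elementary arithmetic.

Section II sets up the valence bond formulation and derives the operator inequalities on which the work rests. Section III applies them to $J_c$, to the liquid and to the interface. Section IV gives a summary.

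## II. VALENCE BOND FORMULATION

We number the $N$ electrons from left to right and attach the spins to the electrons, as in the squeezed chain of Ref. [2]. Let $m_j\ge0$ be the number of holes between electrons $j$ and $j+1$. On an open or infinite lattice there are no fermion signs, and

$$H=-tK-JX,\qquad X=\sum_{j=1}^{N-1}\delta_{m_j,0}P_j,\qquad P_j=\frac14-{\bf S}_j\cdot{\bf S}_{j+1}.\tag{2}$$

Here $K$ is the sum of all allowed hops and does not act on the spins, while $P_j$ is a singlet projector. In the $S^z$ basis with Marshall signs, $K$ and $X$ have nonnegative matrix elements. A *cluster* is a maximal string of occupied sites, and $C$ denotes the number of clusters. Each electron-hole bond contributes at most 1 to $K$, so $K\le2C$.

We need three known facts about the Heisenberg ring with an even number $\Lambda$ of spins. The largest eigenvalue $\gamma$ of $\Gamma=\sum_{y=1}^\Lambda P_y$ is simple, and its eigenvector $\Omega$ is a singlet with positive components in the $S^z=0$ Marshall basis [11]. The same holds for an open chain of even length. As $\Lambda\to\infty$ one has [12,13]

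$$\frac\gamma\Lambda\to\ln2,\qquad\langle\Omega|{\bf S}_1\cdot{\bf S}_3|\Omega\rangle\to\frac14-4\ln2+\frac94\zeta(3).\tag{3}$$

Let $\lambda_\ell$ be the largest eigenvalue of $\sum_jP_j$ on an open chain of $\ell$ spins, and define

$$s_\ell=\ell\ln2-\lambda_\ell,\qquad s=s_2=2\ln2-1=0.386294\ldots$$

From $\lambda_a+\lambda_b\le\lambda_{a+b}\le\lambda_a+\lambda_b+1$ we get $0\le s_\ell\le1$ and $|\gamma-\Lambda\ln2|\le1$. Since $X$ acts on each cluster separately,

$$N\ln2-X\ge\sum_{\rm clusters}s_\ell,\tag{4}$$

where $\ell$ is the length of the cluster. We call $\hat H=H+JN\ln2$ the *excess energy*. It measures energy relative to the bulk solid.

Let $E(N,L)$ be the ground-state energy on an open chain of $L$ sites. Placing two ground states side by side shows that it is subadditive. Hence the energy per site $e(n)$ at filling $n$ exists, is convex, and satisfies $e(N/L)\le E(N,L)/L$. Its end values are $e(0)=0$ and $e(1)=-J\ln2$. The lowest energy on the infinite lattice is $E_N=\inf_LE(N,L)$, and

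$$\mu\equiv\lim_{N\to\infty}\frac{E_N}N=\inf_N\frac{E_N}N=\inf_n\frac{e(n)}n.\tag{5}$$

At zero total momentum the infinite-lattice problem is described by the *droplet* Hamiltonian

$$h_N=-t\sum_{j=1}^N(b^\dagger_{j-1}b_j+{\rm h.c.})-JX,\qquad b_0=b_N=1,\tag{6}$$

where $b_j$ lowers $m_j$ by one with unit amplitude and annihilates $m_j=0$. A nonzero momentum attaches a phase to the hops of the first electron. Phases on hopping terms cannot lower the bottom of the spectrum, as one sees by taking absolute values in the Marshall basis. Thus $E_N$ is the bottom of the spectrum of $h_N$. Translation-invariant operator inequalities for $H$ carry over to $h_N$ by continuity in the momentum.

Our first tool is reflection positivity [14,15]. We say that bond $j$ is *frozen* when the Hamiltonian is restricted to states with $m_j=0$. Electrons $j$ and $j+1$ then cannot hop, and the left and right parts $A$ and $B$ are coupled only through $-JP_j$. Further restrictions may be placed on the charge configurations of either part. With a bar denoting the mirror image, the lowest energies obey

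$$E(AB)\ge\tfrac12\big[E(A\bar A)+E(\bar BB)\big].\tag{7}$$

We recall the argument. A spin rotation of $B$ by $\pi$ about the $y$ axis turns $P_j$ into $\frac14+\sum_TT\otimes T$, with the real matrices $T=S^x,iS^y,S^z$. Write a real trial state in Schmidt form, $\sum_pw_p\,u_p\otimes v_p$. Then

$$\langle T\otimes T\rangle=\sum_{pq}w_pw_q\langle u_p|T|u_q\rangle\langle v_p|T|v_q\rangle$$

is at most the mean of its values in $\sum_p w_p\,u_p\otimes u_p$ and $\sum_p w_p\,v_p\otimes v_p$. The rest of the energy equals the corresponding mean. This proves Eq. (7), which holds equally for excess energies.

For the Heisenberg chain Eq. (7) reads $s_{a+b}\ge\frac12(s_{2a}+s_{2b})$. The sequence $s_2,s_4,\ldots$ is therefore concave. Being nonnegative, it is nondecreasing, and then also $s_{2k+1}\ge s_{2k}$. Together with $s_1=\ln2$ this gives

$$s_\ell\ge s\quad(\ell\ge1),\qquad s_\ell\ge s_6\quad(\ell\ge6).\tag{8}$$

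Our second tool is the valence bond basis. The singlet states of an even number of spins have a basis $|D\rangle$ labeled by noncrossing pairings $D$. Each pair is a normalized singlet oriented from its odd site to its even site. If $y$ and $y+1$ are paired, $P_y|D\rangle=|D\rangle$. Otherwise $P_y|D\rangle=\frac12|D'\rangle$, where $D'$ pairs $y$ with $y+1$ and pairs their former partners with each other.

In this basis we use the Collatz-Wielandt bound. Suppose that a matrix $G$ has nonnegative off-diagonal entries, and that a linear functional $\psi$ satisfies

$$\psi(v)>0,\qquad\psi(Gv)\le\lambda\,\psi(v)\quad\text{for every basis vector }v.\tag{9}$$

Then no real eigenvalue of $G$ exceeds $\lambda$. The basis need not be orthogonal.

As an example, take six spins and the pairings $D_1,\ldots,D_5$ given by $(12)(34)(56)$, $(14)(23)(56)$, $(12)(36)(45)$, $(16)(23)(45)$ and $(16)(25)(34)$. The open-chain operator $\sum_jP_j$ maps them to

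$$3D_1+\tfrac12(D_2+D_3),\quad 2D_2+D_1+\tfrac12D_4,\quad 2D_3+D_1+\tfrac12D_4,$$
$$2D_4+\tfrac12(D_2+D_3+D_5),\quad D_5+D_4+D_1.$$

The weights $\psi=(1,\,0.744,\,0.744,\,0.594,\,0.581)$ give $\lambda_6\le3.744$. We also have $\lambda_3=3/2$, $\lambda_4=(3+\sqrt3)/2$ and $\lambda_5\le2\lambda_3$. The resulting bounds on $s_\ell$ are listed in Table I.

The key step is an inequality that holds for each pairing separately.

**Theorem 1.** *Let $r_\Lambda=2\gamma/\Lambda-1$, so that $r_\Lambda\to s$. For every bond $y$ of an even ring with $\Lambda\ge4$ and every noncrossing pairing $D$,*

$$\langle\Omega|P_y|D\rangle\ge r_\Lambda\langle\Omega|D\rangle>0.\tag{10}$$

To prove this we use the Temperley-Lieb equivalence with the four-state Potts chain [16]. Correlation inequalities were applied to spin chains through this equivalence by Aizenman and Nachtergaele [17].

Put a color $\alpha_i\in\{1,2,3,4\}$ on each odd bond $(2i-1,2i)$. On functions of the colors, let $\tilde P_{2i-1}$ be the average over $\alpha_i$, and let $\tilde P_{2i}$ be multiplication by $\delta_i\equiv\delta_{\alpha_i,\alpha_{i+1}}$.

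Draw $D$ as chords in a disk. Grouping the odd bonds that border the same region defines a partition $\pi$ with $|\pi|$ blocks. Let $I_\pi(\alpha)$ equal 1 if the color is constant on every block and 0 otherwise, and set $v_D=2^{-|\pi|}I_\pi$.

If $2i$ and $2i+1$ are paired, then $i$ and $i+1$ lie in one block and $\tilde P_{2i}v_D=v_D$. Otherwise $\tilde P_{2i}$ merges their blocks and gives $\frac12v_{D'}$. If $2i-1$ and $2i$ are paired, then $\{i\}$ is a block and $\tilde P_{2i-1}v_D=v_D$. Otherwise $\tilde P_{2i-1}$ detaches $i$ from its block with a factor $\frac14$, which again gives $\frac12v_{D'}$. Thus $\tilde P_y$ acts on $v_D$ exactly as $P_y$ acts on $|D\rangle$.

Let $\tilde\Omega(\alpha)>0$ be the Perron-Frobenius eigenvector of the symmetric matrix $\tilde\Gamma=\sum_y\tilde P_y$. Normalize it to have sum one, and let $[\,\cdot\,]$ denote the average with weight $\tilde\Omega$. Then $[v_D]$ is a positive left eigenvector of the nonnegative matrix that represents $\Gamma$ in the valence bond basis. Its eigenvalue must be the largest one, $\gamma$. Since $\gamma$ is simple, $[v_D]$ is proportional to $\langle\Omega|D\rangle$. Hence

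$$\frac{\langle\Omega|P_{2i}|D\rangle}{\langle\Omega|D\rangle}=\frac{[\delta_iI_\pi]}{[I_\pi]}.\tag{11}$$

Now $\tilde\Omega$ is the normalized limit of $e^{\beta\tilde\Gamma}1$ as $\beta\to\infty$. The kernel of $e^{\epsilon\tilde P_{2i-1}}$ is $\delta_{\alpha,\alpha'}+(e^\epsilon-1)/4$, which is a ferromagnetic Potts weight, and so is $e^{\epsilon\delta_i}$. By the Trotter formula, $\tilde\Omega$ is a limit of distributions of the last row of ferromagnetic Potts models.

Encode each color by two Ising spins $a,b=\pm1$, so that $\delta_{\alpha,\alpha'}=\frac14(1+aa')(1+bb')$. The interactions, $\delta_i$ and $I_\pi$ all become polynomials in Ising spins with nonnegative coefficients. The second Griffiths inequality [18] states that two such polynomials have nonnegative covariance when the Boltzmann weight is the exponential of a third. Therefore $[\delta_iI_\pi]\ge[\delta_i][I_\pi]$.

Summing $\tilde\Gamma\tilde\Omega=\gamma\tilde\Omega$ over all colors and using translation invariance gives $\gamma=\frac\Lambda2(1+[\delta_i])$. So $[\delta_i]=r_\Lambda$, which proves Eq. (10) for even $y$. Translating the spin ring by one site gives the odd bonds. ∎

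We now transfer this inequality to the doped chain. Set $g_2=1.04$, $g_4=1.01$ and $g_\ell=1$ for all other $\ell\ge0$, and define

$$c_\ell=2\max_{s\le r\le1/(4s)}r\Big(\frac{g_{\ell-1}}{g_\ell}-1\Big)+\frac{g_2}{2s}\max\Big(\frac{g_{\ell+1}}{g_\ell}-1,\,0\Big).\tag{12}$$

**Theorem 2.** *For any number of electrons, on an open chain or on the infinite lattice,*

$$X+\tfrac12K\le N\ln2+sC,\tag{13}$$

$$X+\tfrac12K\le N\ln2+\sum_{\rm clusters}(s+c_\ell).\tag{14}$$

First let $N$ be even, and take an open chain with $M$ holes. Its singlet sector has the basis $|x;D\rangle$, where $x$ is the charge configuration. Define a linear map $\Phi$ into a ring of $\Lambda=N+2M$ spins by replacing every hole with two adjacent spins paired with each other. This substitution is the local move in the length-changing supercharge of Yang and Fendley [19]. Here it is applied to all holes at once and without fermionic signs.

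The bonds of the ring are of four kinds.

$a)$ A bond between two electrons reproduces a term of $X$.

$b)$ On the bond inside an inserted pair, $P_y=1$.

$c)$ On a bond between an electron and an inserted pair, $P_y$ moves the electron across the pair with amplitude $\frac12$ and keeps its partner. This is a term of $\frac12K$.

$d)$ The remaining bonds are those between two inserted pairs, and the bond that closes the ring.

Thus

$$\Gamma\Phi|x;D\rangle=\Phi\big(X+\tfrac12K+M\big)|x;D\rangle+\sum_{y\ {\rm of\ kind}\ d}P_y\Phi|x;D\rangle.\tag{15}$$

Let $\psi(v)=\langle\Omega|\Phi v\rangle$, which is positive on basis vectors. If both end sites are empty, there are $M-C$ bonds of kind $d$. We apply $\langle\Omega|$ to Eq. (15), use Theorem 1 on those bonds, and insert $\gamma=(\frac12N+M)(1+r_\Lambda)$. The number of holes cancels, and for $v=|x;D\rangle$ we find

$$\frac{\psi\big((X+\frac12K)v\big)}{\psi(v)}\le\tfrac12N(1+r_\Lambda)+r_\Lambda C.\tag{16}$$

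Restrict $G=X+\frac12K-r_\Lambda C$ to configurations with empty end sites. This only removes positive terms from Eq. (16). By Eq. (9), $G\le\frac12N(1+r_\Lambda)$ on singlets.

The largest eigenvalue of $G$ is attained on singlets. Indeed, it has an eigenvector with $S^z=0$ and nonnegative Marshall components. This vector overlaps the singlet formed by the $N$-spin Heisenberg ground state times a positive function of $x$. Letting both ends of the chain recede to infinity at fixed $N$ now gives Eq. (13).

For Eq. (14) we multiply $\psi(x;D)$ by $g(x)=\prod_{\rm clusters}g_\ell$. This adds to the left side of Eq. (16) the quantity

$$\sum_{x\to x'}r(x,x')\Big(\frac{g(x')}{g(x)}-1\Big),\qquad r(x,x')=\frac{\psi(x';D)}{2\psi(x;D)},\tag{17}$$

where the sum runs over hops. Theorem 1 applied to bonds of kind $c$ gives $r(x,x')\ge r_\Lambda$. Since $r(x,x')r(x',x)=\frac14$, we also have $r(x,x')\le1/(4r_\Lambda)$.

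In a hop, an electron leaves a cluster of length $\ell$ and joins one of length $\ell'\ge0$. Then $g(x')/g(x)=ab$, with $a=g_{\ell-1}/g_\ell\le g_2$ and $b=g_{\ell'+1}/g_{\ell'}$. Note that $b=1$ when $\ell'=0$. We use

$$ab-1\le(a-1)+g_2\max(b-1,0),$$

and assign the first term to the cluster that is left and the second to the cluster that is joined. Each cluster has exactly two outgoing hops and at most two incoming ones. So as $\Lambda\to\infty$, the sum (17) is at most $\sum_{\rm clusters}c_\ell$. Equation (14) follows as before.

For odd $N$, apply the result to two distant copies of a finitely supported state. An open chain is a restriction of the infinite lattice, so it is covered as well. ∎

## III. ANALYTICAL RESULTS

We begin with the threshold of the solid. Its lower bound involves the constant

$$\tau=\frac{9\zeta(3)}{8\ln2}-1=0.950976\ldots$$

**Theorem 3.** *There is a coupling $J_c$, independent of the filling, such that for each $0<n<1$ the equality $e(n)=-nJ\ln2$ holds if and only if $J\ge J_c$. It satisfies*

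$$3.368<\frac{2\tau}{\tau-s}\le\frac{J_c}t\le3.87.\tag{18}$$

*For $J>J_c$, every ground state on an open chain has $\langle C\rangle\le J/[s(J-J_c)]$, whatever $N$ and $L$ are. For $J<J_c$ and fixed $0<n<1$, $\langle C\rangle$ is of order $L$.*

*If $V\sum_in_in_{i+1}$ is added to $H$ at $J=2t$, the energy per site at $0<n<1$ has the solid value $n(V-J\ln2)$ if and only if $V\le-(4\ln2-2)t$.*

Let $J_c$ be the least $J$ for which $\hat H\ge0$ for all $N$. By Eqs. (4) and (8), for $J\ge J_c$,

$$\hat H\ge(J-J_c)(N\ln2-X)\ge\Delta\,C,\qquad\Delta\equiv s(J-J_c).\tag{19}$$

A single hole-free cluster has excess energy $Js_N\le J$. This gives the statements for $J\ge J_c$.

For $J<J_c$, the convex function $e(n)+nJ\ln2$ is negative somewhere and vanishes at $n=0$ and $n=1$. It is therefore negative for all $0<n<1$. Since $\hat H\ge-2tC$, the number of clusters is then extensive.

To bound $J_c$ from above, write

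$$\frac{\hat H}{2t}=\Big(N\ln2-X-\frac12K\Big)+\Big(\frac J{2t}-1\Big)(N\ln2-X).\tag{20}$$

Equations (13), (4) and (8) already give $J_c\le4t$. Using Eq. (14) at $J=3.87t$, we get

$$\frac{\hat H}{2t}\ge\sum_{\rm clusters}(0.935\,s_\ell-s-c_\ell).$$

Every term is positive by Table I, so $J_c\le3.87t$.

To bound $J_c$ from below, take the trial state $u=\Phi^\dagger\Omega$ with a fixed number $M$ of holes, and let $\Lambda\to\infty$. For fixed $x$, the map $\Phi$ is an isometry onto the singlet states in the range of $\Pi_x=P_{y_1}\cdots P_{y_M}$, where the $y_i$ are the bonds inside the inserted pairs.

Only $O(\Lambda^{M-1})$ choices of $M$ bonds have two bonds within a bounded distance of each other, or one within a bounded distance of the closing bond. Hence $\sum_x\Pi_x=\Gamma^M/M!+O(\Lambda^{M-1})$ in norm. Because $\Omega$ is an eigenvector of $\Gamma$,

$$\langle u|u\rangle=\frac{\gamma^M}{M!}+O(\Lambda^{M-1}).$$

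In the same way, the bonds of kind $c$ give

$$\langle u|K|u\rangle=\frac{2\gamma^{M-1}}{(M-1)!}\sum_y\langle\Omega|(P_{y-1}+P_{y+1})P_y|\Omega\rangle+O(\Lambda^{M-1}).$$

The identity $P_1P_2+P_2P_1=\frac12(P_1+P_2-\frac14+{\bf S}_1\cdot{\bf S}_3)$ and Eq. (3) show that each term of the last sum tends to $\tau\ln2$. In the normalized state we therefore have $\langle K\rangle\to2\tau M$, and also $\langle C\rangle\to M+1$.

In Eq. (15), bonds between two inserted pairs occur in only $O(\Lambda^{M-1})$ configurations. The closing bond commutes with all but $O(\Lambda^{M-1})$ of the $\Pi_x$, so it contributes at most $1+o(1)$. It follows that

$$\langle X+\tfrac12K\rangle\ge\gamma-M-1-o(1)\ge N\ln2+sM-2-o(1).$$

Combining these estimates,

$$\langle\hat H\rangle\le M\big[(J-2t)\tau-Js\big]+2J+o(1).\tag{21}$$

For $J<2t\tau/(\tau-s)$ the right side is negative when $M$ is large. This completes the proof of Eq. (18).

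Finally, $\sum_in_in_{i+1}=N-C$. By the same convexity argument, the solid gives the energy of the $t$-$J$-$V$ model exactly when $\hat H-VC\ge0$ for all $N$. At $J=2t$, Eq. (13) proves this for $V\le-2ts$. For $V>-2ts$ the trial state gives

$$\langle\hat H-VC\rangle\le-M(2ts+V)+2J-V+o(1),$$

which is negative for large $M$. ∎

We next show that phase separation begins strictly before the solid forms. The reason is that any two droplets bind, whatever their sizes. For a droplet, $M=\sum_jm_j$ denotes the number of holes between its first and last electrons.

**Theorem 4.** *Let $J\ge3.3t$ and $\eta=10^{-6}t$. Then every $h_N$ has a normalizable ground state, and*

$$E_{N+N'}\le E_N+E_{N'}-\eta\quad\text{for all }N,N'\ge1.\tag{22}$$

*Every droplet ground state satisfies $\langle M\rangle\le6400\,\langle C-1\rangle$.*

We use induction on the total number of electrons, starting from $h_1=-2t$. Suppose that droplets $A$ and $B$, of sizes $N$ and $N'$, have ground states. Choose these nonnegative in the Marshall basis. Then apply independent, uniformly random spin rotations to the two droplets, and include the average over rotations in all expectation values.

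In $h_{N+N'}$ put $b=b_N$, $\beta_A=b_{N-1}$, $\beta_B=b_{N+1}$ and $P=P_N$. Then

$$h_{N+N'}=h_A+h_B+t\big[(\beta_A^\dagger+\beta_B^\dagger)(1-b)+{\rm h.c.}\big]-J\delta_{m_N,0}P.\tag{23}$$

Let $\kappa_A=\langle\beta_A\rangle$, $\kappa_B=\langle\beta_B\rangle$ and $\kappa=\frac12(\kappa_A+\kappa_B)$. All three lie in $[0,1]$. With $Z=(4P-1)/\sqrt3$, we take the trial state

$$\sum_{m\ge0}|m_N=m\rangle\otimes\big[f_0(m)+f_1(m)Z\big]\Psi_A\otimes\Psi_B.$$

For any operator $O$ acting only on charges, the rotation average gives $\langle OZ\rangle=0$ and $\langle OZ^2\rangle=\langle O\rangle$. Also $PZ=\sqrt3P$. The squared norm of the trial state is thus $\sum_m(f_0^2+f_1^2)$. The unnormalized expectation of $h_{N+N'}-E_N-E_{N'}$ is

$$Q=4t\kappa\sum_{i=0,1}\sum_mf_i(m)\big[f_i(m)-f_i(m+1)\big]+(Y_A+Y_B)\sum_mf_1(m)^2-\frac J4\big[f_0(0)+\sqrt3f_1(0)\big]^2,\tag{24}$$

where $Y_A=\langle Z(h_A-E_N)Z\rangle$ and $Y_B$ is defined likewise.

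We have $Z=-(4/\sqrt3)\,{\bf S}_N\cdot{\bf S}_{N+1}$, and only the last exchange term of $h_A$ fails to commute with ${\bf S}_N$. Therefore

$$Y_A=\frac23\sum_{k=x,y,z}\big\langle[S^k_N,[h_A,S^k_N]]\big\rangle=\frac{4J}3\Big\langle\delta_{m_{N-1},0}\Big(P_{N-1}-\frac14\Big)\Big\rangle\le J\langle1-\beta_A^\dagger\beta_A\rangle\le J(1-\kappa_A^2).$$

For $N=1$ the final bound holds trivially, with $Y_A=0$ and $\kappa_A=1$. Hence $Y_A+Y_B\le2J(1-\kappa^2)$, and the unknown droplet states enter only through $\kappa$.

Choose $f_0(m)=0.999^m$ and $f_1(m)=\sqrt3\,(0.29)^{m+1}$. The squared norm is less than 501, and

$$Q\le4t\kappa\Big(\frac1{1.999}+\frac{0.2523}{1.29}\Big)+2J(1-\kappa^2)\frac{0.2523}{0.9159}-\frac{1.87^2}4J$$
$$\le2.7834\,t\kappa-J(0.3232+0.551\,\kappa^2).$$

For $J\ge3.3t$, maximizing over $\kappa$ gives

$$\frac Qt\le\frac{2.7834^2}{7.2732}-1.06656<-10^{-3}.$$

This proves Eq. (22) for the given total size.

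To continue the induction we must produce a ground state at this total size, which we now call $N$. We use IMS localization [20]. For integers $a,w\ge1$, let $\theta(m)$ be zero for $m\le a$, rise linearly to $\pi/2$ at $m=a+w$, and stay constant afterwards. For each set $S$ of bonds define

$$\chi_S=\prod_{j\in S}\sin\theta(m_j)\prod_{j\notin S}\cos\theta(m_j),\qquad\sum_S\chi_S^2=1.$$

For a normalized state $\varphi$, let $\nu_a$ be the expected number of bonds with $m_j\ge a$.

In $\sum_S\chi_Sh_N\chi_S$, a hop $m\to m'$ is multiplied by $\prod_j\cos[\theta(m_j)-\theta(m_j')]$. Each factor differs from 1 by at most $\pi^2/(8w^2)$, and only if $m_j,m_j'\ge a$. At most four hops from a given configuration change $m_j$. Hence

$$\sum_S\langle\chi_S\varphi|h_N|\chi_S\varphi\rangle\le\langle\varphi|h_N|\varphi\rangle+\frac{\pi^2t}{2w^2}\nu_a.$$

On the support of $\chi_S$ there is no exchange across the bonds in $S$. For these bonds we may let $m_j$ range over all integers, and a Fourier transform then turns $b_j$ into a phase. What remains is a sum of $|S|+1$ droplet Hamiltonians with phases on their end hops. By Eq. (22), this sum is at least $E_N+|S|\eta$. Since $\sum_S|S|\chi_S^2=\sum_j\sin^2\theta(m_j)$, we obtain

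$$\eta\,\nu_{a+w}\le\langle\varphi|h_N|\varphi\rangle-E_N+\frac{\pi^2t}{2w^2}\nu_a.\tag{25}$$

Take $a=1$ and $w$ large, and note that $\nu_1\le N$. Equation (25) shows that a minimizing sequence cannot lose weight to infinite $m_j$. A subsequence therefore converges in norm to a ground state, which closes the induction.

For a ground state, $w=3200$ gives $\nu_{a+w}\le\frac12\nu_a$. Thus $\langle M\rangle=\sum_{a\ge1}\nu_a\le2w\nu_1$, and $\nu_1=\langle C-1\rangle$. ∎

**Theorem 5.** *For $3.3t\le J<J_c$ there is a density $n_*$ with $1/6401\le n_*<1$ such that $e(n)=n\mu$ exactly for $0\le n\le n_*$. A droplet ground state then has $\langle M\rangle$ of order $N$. For $J>J_c$ it has $\langle M\rangle\le6400J/\Delta$ for every $N$.*

The range of $J$ in the first statement is nonempty by Eq. (18). The linear part of $e(n)$ is the Maxwell construction between the vacuum and a liquid of density $n_*$.

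For the proof, let $\varepsilon(v)=(1+v)\,e\big(1/(1+v)\big)$ be the energy per electron at $v$ holes per electron. It is convex and nonincreasing. Removing the hops of the first and last electrons from $h_N$ changes the energy by at most $4t$ and leaves an operator that conserves $M$. In the sector with $M$ holes this operator is bounded below by $E(N,N+M)\ge N\varepsilon(M/N)$. Jensen's inequality and Theorem 4 then give

$$E_N+4t\ge N\varepsilon(\langle M\rangle/N)\ge N\varepsilon(6400).$$

By Eq. (5), $\varepsilon(6400)=\mu$. So the interval on which $e(n)=n\mu$ contains $[0,1/6401]$.

For $J<J_c$ we have $\mu<-J\ln2$. On the other hand, $\hat H\ge-2tC\ge-2t(M+1)$ implies $e(n)\ge-nJ\ln2-2t(1-n)$. This forces $n_*<1$. The same operator inequality shows that $\langle M\rangle$ is at least of order $N$. The upper bounds on $\langle M\rangle$ follow from Theorem 4 and Eq. (19). ∎

It remains to locate the few holes that survive in the solid. Let $p(a)$ be the probability that $m_j>0$ for some $j$ with $a\le j\le N-a$. This is the probability of finding a hole with at least $a$ electrons on each side.

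**Theorem 6.** *For each $J>J_c$ there are finite constants $A_0$ and $\xi$ such that every ground state of $h_N$, for every even $N$, satisfies*

$$p(a)\le A_0\,e^{-a/\xi}.\tag{26}$$

Equation (19) alone does not imply this, because the energy of a deep hole must be separated from the energy of the two surfaces. We make that separation by reflection positivity. All energies below are excess energies, and $U_N=E_N+JN\ln2$ lies in $[0,J]$.

Let $q(a)$ be the probability that $m_a>0$ or $m_{N-a}>0$, with $p(a)=q(a)=0$ for $a>N/2$. By Eq. (19), $\sum_aq(a)\le\langle C\rangle\le J/\Delta$.

For $a<N/2$, freeze bonds $a$ and $N-a$. The droplet becomes $AB\bar A$, and the number of holes in the mirror-symmetric middle part $B$ is conserved.

First require $B$ to contain at least one hole. Let $F_k$ be the lowest energy of $AB^k\bar A$, with all junctions frozen and a hole in every copy of $B$. Equation (19) gives $F_k\ge k\Delta$. Equation (7) at the first junction gives $F_k-F_0\ge\frac12(F_{2k}-F_0)$. Iterating this inequality, we find

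$$F_1\ge F_0+\Delta\ge U_{2a}+\Delta.\tag{27}$$

Next require $B$ to contain no hole, and call the lowest energy $f_a(N)$. This is defined for even $N\ge2a$. It is at least $U_N$ and is nonincreasing in $a$. Equation (7) at bond $N/2-1$ gives

$$f_a(N)\ge\tfrac12\big[f_a(N-2)+f_a(N+2)\big].$$

Being concave and nonnegative, $f_a(N)$ is nondecreasing in even $N$.

Now split a ground state as $\Psi=\Psi_0+\Psi_1+\Psi_2$. In $\Psi_2$, at least one of $m_a$ and $m_{N-a}$ is positive. In $\Psi_1$ both vanish and $B$ contains a hole. The remainder is $\Psi_0$. Then $\|\Psi_2\|^2=q(a)$ and $\|\Psi_1\|^2=p(a)-q(a)$.

The Hamiltonian does not connect the sectors of $\Psi_0$ and $\Psi_1$. It maps $\Psi_2$ into them only through the four hops that lower $m_a$ or $m_{N-a}$. Taking scalar products of the eigenvalue equation with $\Psi_0$ and $\Psi_1$ gives

$$\big[f_a(N)-U_N\big]\,\|\Psi_0\|\le4t\sqrt{q(a)},\tag{28}$$

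$$\big[\Delta+U_{2a}-U_N\big]\,\|\Psi_1\|\le4t\sqrt{q(a)}.\tag{29}$$

These inequalities first show that $U_N$ converges along even $N$. Let $U$ be its lower limit. Take $R$ so large that $U_{2a}\ge U-\Delta/4$ for all $a>R$, and follow a sequence of even $N\to\infty$ on which $U_N\to U$. For each such $N$, some $a$ with $R<a\le2R$ has $q(a)\le J/(R\Delta)$.

For large $N$, Eq. (29) gives $\|\Psi_1\|\le8t\sqrt{q(a)}/\Delta$. Hence $\|\Psi_0\|\ge\frac12$ if $R$ is large, and Eq. (28) gives

$$f_{2R}(N)\le f_a(N)\le U_N+8t\sqrt{J/(R\Delta)}.$$

Since $f_{2R}$ is nondecreasing, every even $N'\ge4R$ satisfies

$$U_{N'}\le f_{2R}(N')\le U+8t\sqrt{J/(R\Delta)}.$$

Letting $R\to\infty$ proves convergence.

There is consequently an $R_0\ge2$ such that $U_{2a}-U_N\ge-\Delta/2$ whenever $R_0\le a<N/2$. Equation (29) then gives

$$p(a)\le\Big(1+\frac{64t^2}{\Delta^2}\Big)q(a)\qquad(a\ge R_0),\tag{30}$$

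the case $a\ge N/2$ being trivial.

Finally, for $R\ge R_0$ let $\Psi'$ be the projection of $\Psi$ on the event that defines $p(R)$. Only two hops lead into this event, and they take a hole from bond $R-1$ or bond $N-R+1$. Equation (19) and the eigenvalue equation give

$$\Delta\sum_{a\ge R}q(a)\le\Delta\langle\Psi'|C|\Psi'\rangle\le U_Np(R)+2t\sqrt{p(R)\,q(R-1)}\le(J+2t)\,p(R-1).$$

Set $T(R)=\sum_{a\ge R}p(a)$ and $W=(1+64t^2/\Delta^2)(J+2t)/\Delta$. Combining the last inequality with Eq. (30),

$$T(R)\le Wp(R-1)=W\big[T(R-1)-T(R)\big].$$

Thus $T(R_0)\le W$ and $T(R)\le\frac W{W+1}T(R-1)$. This proves Eq. (26) with $\xi=W+1$. ∎

## IV. SUMMARY

We have derived a correlation inequality for the Heisenberg ground state in the valence bond basis and converted it into operator bounds for the 1D $t$-$J$ model. The electron solid of Ref. [6] forms at a single coupling for all fillings, with $3.368t<J_c\le3.87t$. For even electron number its interface is exponentially thin at every coupling above the true threshold. Below the threshold, and down to at least $J=3.3t$, the vacuum coexists with a liquid of density less than one. At low filling, phase separation therefore begins strictly before the solid forms. For the $t$-$J$-$V$ chain at $J=2t$ the upper and lower bounds coincide and give $V_c=-(4\ln2-2)t$.

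The bounds do not decide between the numerical estimates $3.4t$ and $3.6t$ for $J_c$. Whether $J_c$ coincides with the threshold for dissolving a single hole, and whether $n_*\to1$ as $J\to J_c$, remain open.

**TABLE I.** Bounds used in the proof of $J_c\le3.87t$. They follow from Eqs. (8) and (12) and the bounds on $\lambda_\ell$ in Sec. II. In each row the third column exceeds the fourth.

| $\ell$ | $s_\ell\ge$ | $0.935\,s_\ell-s\ge$ | $c_\ell\le$ |
|---|---|---|---|
| 1 | 0.6931 | 0.261 | 0.054 |
| 2 | 0.3862 | −0.026 | −0.029 |
| 3 | 0.5794 | 0.155 | 0.066 |
| 4 | 0.4065 | −0.0063 | −0.0076 |
| 5 | 0.4657 | 0.049 | 0.013 |
| $\ge6$ | 0.4148 | 0.001 | 0 |
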